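\documentclass[a4paper,aps,twocolumn,amsmath,amssymb,prl]{revtex4}
\begin{document}

\title{A Mott lobe of light from purely dispersive coupling to lattice atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of pumped photon modes whose occupations control the tunneling of hard-core bosonic atoms. The modes have no Kerr or Jaynes-Cummings nonlinearity. We prove, without a mean-field approximation and uniformly in the length of the chain, that this purely dispersive coupling produces a photon blockade and a zero-temperature Mott lobe with exactly one photon per atom. The repulsion comes from photon hopping between noncommuting atomic bonds, so the lobe widens with the hopping. We find its boundary and the equation of state in closed form at strong coupling, and show that a weak pump shifts the plateau only at second order.
\end{abstract}

\maketitle

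Light can form a Mott insulator only if matter makes photons repel. In the standard proposals each cavity is anharmonic by itself, and the Mott lobes are widest at zero hopping \cite{Greentree,Hartmann,Angelakis}. These lobes have been computed in detail \cite{Koch,Schmidt}, and a photonic Mott insulator has been stabilized in a superconducting circuit \cite{Ma}. Far-detuned atoms couple instead to the photon number \cite{Maschler}. Acting through a mechanical coordinate, such a coupling can blockade a driven transition, but the induced interaction is attractive \cite{Rabl}. Bhattacherjee and ManMohan \cite{BM} proposed that a pump gives rise to repulsion, and to Mott and superfluid phases of light, when photons control the tunneling of a lattice condensate. They treated the atoms in mean field and kept two photon Fock states at a time. Related models with spins on the bonds have been studied numerically \cite{Gonzalez}. Proofs of Mott behavior exist for lattice bosons \cite{ALSSY,FFU} and, recently, for the Hubbard model, where neutral excitations may be gapless \cite{Grover}. They require the energy of a charged defect to dominate the hopping.

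Here we show that the Hamiltonian of Ref.~\cite{BM} has a true Mott lobe of light, although the pump is not its cause. The photon number locks to the atom number, much as the two densities lock in a paired superfluid \cite{Kuklov}. To our knowledge this is the first proof of a photonic Mott phase with purely dispersive coupling. It holds even when the charge gap is an arbitrarily small fraction of the hopping, which allows us to reach the edges of the lobe.

We consider an open chain of $L$ wells with hard-core atoms $b_j$ and a photon mode $a_j$ on each bond $(j,j+1)$. With photon hopping and chemical potentials included, the model of Ref.~\cite{BM} reads
\begin{eqnarray}
H&=&\sum_j\big[\,g\,n_j(1-K_j)+\delta n_j+\kappa m_j\nonumber\\
&&\qquad-\tau K_j-tT_j-\eta X_j\big].\label{H}
\end{eqnarray}
Here $n_j=a_j^\dagger a_j$, $m_j=b_j^\dagger b_j\in\{0,1\}$, and
\begin{gather*}
K_j=b_j^\dagger b_{j+1}+{\rm h.c.},\qquad T_j=a_j^\dagger a_{j+1}+{\rm h.c.},\\
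X_j=a_j+a_j^\dagger .
\end{gather*}
Operators outside the chain are zero, and $N=\sum_jn_j$, $M=\sum_jm_j$. Up to phases of the operators, $-g=\hbar U_0J$ and $-\tau=E+\hbar U_0J$ in the notation of Ref.~\cite{BM}. The photon energy in the rotating frame, measured from the chemical potential, is $g+\delta$. We take $g,t>0$ and $\tau,\eta\ge0$, and neglect losses. The hard core prevents collapse. Without it, $n$ photons and $M$ atoms on one bond would have energy $(g+\delta-gM)n+O(1)$.

Two observations locate the source of any repulsion. First, with mean-field atoms each mode is a displaced oscillator, whose levels are equally spaced at every pump strength. The $n$-dependent splitting in Ref.~\cite{BM} comes from the two-state truncation. Second, let $\eta=0$, and suppose that $t=0$ or that the $K_j$ are replaced by bounded commuting operators. Then the part of $H$ containing photons is either nonnegative or unbounded below. (In the commuting case it is a free boson Hamiltonian for each joint eigenvalue.) Either the photon vacuum is a ground state or there is no ground state.

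Hopping and noncommutativity are therefore both needed. The Jordan-Wigner transformation on three wells gives $pK_j+p'K_{j+1}\le(p^2+p'^2)^{1/2}$, so for $p,p'\ge0$
\begin{equation}
p(1-K_j)+p'(1-K_{j+1})\ge\tfrac12\min(p,p').\label{mono}
\end{equation}
This is a form of the monogamy of entanglement \cite{CKW}. At large $g$ a photon binds an atom in the symmetric state $K_j=1$, and two adjacent bonds cannot both be in that state. A single photon can carry its atom along and gain kinetic energy of order $t$. A photon leaving a multiply occupied bond must light two adjacent bonds, at a cost of order $g$.

To state the results we set $t=1$ and assume
\begin{equation}
g\ge\epsilon^{-4},\qquad \tau\le\epsilon,\qquad \eta\le\epsilon.\label{regime}
\end{equation}
Let $e(\delta,\rho,\eta)$ be the ground-state energy per well as $L\to\infty$, at $\kappa=0$ and atomic filling $M/L\to\rho$. Particle-hole symmetry lets us take $\rho\le1/2$. The photon density is $\nu=\partial_\delta e$ and the mean field amplitude is $\alpha=-\frac12\partial_\eta e$. Statements about them apply to both one-sided derivatives. For $0\le v\le1/2$ and $x=\pi/(1-v)$, define
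\begin{equation}
e_{\rm kin}(v)=\frac{\sin x}{x},\qquad
\delta_c(v)=\frac{\sin x-x\cos x}{\pi}.\label{dc}
\end{equation}
Then $\delta_c=-e_{\rm kin}'$ decreases strictly from $\delta_c(0)=1$. It vanishes at $\rho_*=1-\pi/x_*\approx0.301$, where $x_*$ is the first positive root of $\tan x=x$. Let $\nu_F(\delta)$ be the inverse of $\delta_c$, with $\nu_F=0$ for $\delta\ge1$.

In the following three statements the parameters range over any compact subset of the stated region, and $\epsilon$ lies below a positive threshold. The threshold and the constants $C$ depend on that subset, and never on $L$.

(A) For $\delta>0$ and any atom number, every ground state obeys
\begin{equation}
\langle a_j^\dagger a_j^\dagger a_ja_j\rangle\le C\epsilon\quad\mbox{for all }j.\label{A}
\end{equation}

(B) For $\delta>0$ and $0<\rho\le1/2$, as $\epsilon\to0$,
\begin{equation}
e\to\min_{0\le v\le\rho}[\delta v+e_{\rm kin}(v)],\quad
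\nu\to\min\{\rho,\nu_F(\delta)\}.\label{B}
\end{equation}

(C) In the lobe $0<\rho<\rho_*$, $0<\delta<\delta_c(\rho)$,
\begin{equation}
|\nu-\rho|\le C\eta^2,\qquad 0\le\alpha\le C\eta.\label{C}
\end{equation}
In particular $\nu=\rho$ exactly at $\eta=0$, for finite $g$. Moreover, fix $\zeta>0$ (the threshold may depend on it), let $\delta,\kappa>\zeta$ and $\eta=0$, and leave the atom number free. Then on every chain the ground-state energy $E_0$ satisfies
\begin{equation}
H-E_0\ge\max\{(\kappa-\zeta)(M-N),(\delta-\zeta)(N-M)\}.\label{gap}
\end{equation}

In the proofs we restrict $H$ to $N\le\Lambda$, so that it is a finite matrix. All bounds will be independent of $\Lambda$. We work with configurations $c$ of occupation numbers, in which all off-diagonal elements of $H$ are nonpositive.

Call bond $j$ \emph{lit} if $n_j\ge1$. Lit bonds join the wells into clusters, and a well touching no lit bond is a cluster by itself. A \emph{dimer} is a cluster of two wells with one photon and one atom. A well is \emph{regular} if it belongs to a dimer or is an empty one-well cluster. Otherwise it is a \emph{defect}. The indicator $d_j$ of a defect at $j$ depends only on $n_{j-2},\dots,n_{j+1}$ and $m_{j-1},m_j,m_{j+1}$.

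We split $T_j=R_j+I_j$, where $R_j$ is the restriction of $T_j$ to
\begin{gather*}
n_{j-1}=n_{j+2}=0,\qquad n_j+n_{j+1}=1,\\
(m_j,m_{j+1},m_{j+2})=(0,1,0).
\end{gather*}
Thus $R_j$ exchanges a dimer with an empty well. Both $R_j$ and $n_jK_j$ commute with every $d_i$. Every matrix element of $I_j$ has a defect among the wells $j,j+1,j+2$ in at least one of its two configurations.

We will need estimates for the deformed Hamiltonians
\begin{eqnarray}
H'&=&\sum_j\big[\,g\,n_j(1-K_j)+\delta n_j+\kappa m_j-\tau_jK_j\nonumber\\
&&-\eta_jX_j-T_j-\theta_jI_j-\theta'_jd_j\big],\label{Hp}
\end{eqnarray}
with arbitrary $\tau_j,\eta_j\in[0,2\epsilon]$ and $\theta_j,\theta_j'\in[0,\theta]$. Here $\theta\le\min(1,\delta/4)$ is a small constant, independent of $\epsilon$. Let $\psi$ be a normalized ground state of $H'$, with energy $E'$. For any $A$ that does not raise $N$ we have the standard ground-state inequality \cite{BR}
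\begin{gather}
0\le\langle A\psi,(H'-E')A\psi\rangle=\langle D_A(H')\rangle,\label{gs}\\
D_A(O)=A^\dagger OA-\tfrac12\{A^\dagger A,O\}.\nonumber
\end{gather}

We begin with the blockade, which we prove for $H'$. The operators $A$ used here act only on photons, so the atom number may be free or fixed. Put
\begin{gather*}
S=1+\max_j\langle n_j^2\rangle,\\
r_j=n_j+n_{j+1},\qquad p_j=\min(n_j,n_{j+1}),
\end{gather*}
and write the hopping as $-(1+\theta_i)T_i+\theta_iR_i$.

Take first $A=a_j$. The operators $D_A(R_i)$ and $D_A(d_i)$ vanish unless $|i-j|\le2$. They are bounded by a constant, because an $R_i$ that involves mode $j$ vanishes for $n_j\ge2$, and $d_i$ does not distinguish among the values $n_j\ge2$. Since $D_A(a_j)=-a_j/2$, Eq.~(\ref{gs}) gives
\begin{equation}
g\langle n_j(1-K_j)\rangle\le CS.\label{first}
\end{equation}

Take next $A=n_j^{1/2}a_j$, so that $A^\dagger A=n_j(n_j-1)$. Now $D_A(R_i)=0$ for all $i$. Indeed, an $R_i$ that involves mode $j$ is annihilated by $A^\dagger A$ and has no element between two states with $n_j\ge1$. Removing one of several photons can change only $d_j$ and $d_{j+1}$, so the $d$ terms contribute at most $2\theta n_j(n_j-1)$. Finally, $\langle n-1|D_A(a_j)|n\rangle$ equals
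\[
-\sqrt n\,(n-1)\Big[n-1-\sqrt{(n-1)(n-2)}\Big],
\]
and the bracket lies in $[0,1]$. Hence
\begin{equation}
\Big\langle n_j(n_j-1)\Big[g(1-K_j)+\frac\delta2\Big]\Big\rangle
\le2Y_{j-1}+2Y_j+C\epsilon S,\label{second}
\end{equation}
where $Y_j$ is the expectation of $r_j{\bf 1}(r_j\ge2)T_j$ in the vector with components $|\psi(c)|$.

The crude bound $Y_j\le CS$ and Eqs.~(\ref{first}) and (\ref{second}) give $\langle n_j^2(1-K_j)\rangle\le CS\epsilon^4$. Equation (\ref{mono}) with $p=n_j^2$ and $p'=n_{j+1}^2$ then gives $\langle p_j^2\rangle\le CS\epsilon^4$.

This improves the bound on $Y_j$. For $r_j\ge2$, a matrix element $\sqrt{n_j(n_{j+1}+1)}$ of $T_j$ is at most $\sqrt{2r_jp_j}$, with $p_j$ taken in whichever of the two configurations makes it larger. Two applications of the Cauchy-Schwarz inequality yield
\[
Y_j\le C\langle r_j^2\rangle^{1/2}\langle r_jp_j\rangle^{1/2}
\le C\langle r_j^2\rangle^{3/4}\langle p_j^2\rangle^{1/4}\le CS\epsilon .
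\]
By Eq.~(\ref{second}), $\langle n_j(n_j-1)\rangle\le CS\epsilon$. Since $n^2\le1+2n(n-1)$, we obtain $S\le2+C\epsilon S$, and so $S\le3$ for small $\epsilon$. Altogether,
\begin{gather}
\langle n_j^2\rangle\le2,\qquad \langle n_j(n_j-1)\rangle+Y_j\le C\epsilon,\label{block}\\
\langle p_j^2\rangle+\|{\bf 1}(n_j\ge1)(1-K_j)\psi\|^2\le C\epsilon^4,\label{bind}
\end{gather}
where we used $(1-K_j)^2\le2(1-K_j)$.

Applying Eq.~(\ref{block}) with $\delta/2$ in place of $\delta$ shows that $H\ge\delta N/2-CL$ for every $\Lambda$. The untruncated Hamiltonian is therefore bounded below and has discrete spectrum, and the truncated energies converge to its ground-state energy. At $\eta=0$ its ground states are ground states of the truncated problem for large $\Lambda$. At $\eta>0$ its ground state of given atom number is unique by the Perron-Frobenius theorem, and is the limit of the truncated ones. Fatou's lemma then proves (A).

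We next show that defects are rare when $\kappa>0$ and the atom number is free. We may choose $\psi\ge0$. The remaining kind of defect is an unpaired atom, with indicator $u_j=m_j{\bf 1}(n_{j-1}=n_j=0)$. Removing such an atom at a definite well would cost energy of order $t$, because passing dimers displace it. We avoid this cost with a square-root trial state of the type used in Ref.~\cite{HO}:
\[
\phi(c)=\Big[\sum_jw_j\psi_j(c)^2\Big]^{1/2},\qquad \psi_j=b_ju_j\psi .
\]
Here $w_j=e^{-\xi|j-j_0|}$, with $0<\xi\le1$ and $j_0$ arbitrary. For any permutation $\sigma$ of the wells,
\[
\phi(c)\phi(c')\ge\sum_j\sqrt{w_jw_{\sigma j}}\,\psi_j(c)\psi_{\sigma j}(c').
\]
We use the transposition of $i$ and $i+2$ for the elements of $R_i$, and the identity for all other off-diagonal terms. Note that $\langle\psi_j,R_i\psi_j\rangle=0$ for $j=i,i+2$, since the hop lights a bond touching $j$. From $\langle\phi,(H'-E')\phi\rangle\ge0$ we get
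\begin{equation}
0\le\sum_jw_j\langle D_{b_ju_j}(H')\rangle-2\sum_i\sqrt{w_iw_{i+2}}\,W_i,\label{trial}
\end{equation}
where $W_i=\langle\psi_i,R_i\psi_{i+2}\rangle$ lies between $0$ and $\frac12\langle u_i+u_{i+2}\rangle$.

The operator $b_ju_j$ commutes with the $g$ and $\delta$ terms. In $\langle D_{b_ju_j}(H')\rangle$ the $\kappa$ and $d$ terms contribute at most $-(\kappa-\theta)\langle u_j\rangle$, and the $\tau$ and $\eta$ terms contribute $O(\epsilon)$. The only photon hops that contribute are those with index $j$ or $j-2$, and they give at most $(1+\theta)\langle u_j(T_j+T_{j-2})\rangle$. We claim that
\begin{equation}
\langle u_iT_i\rangle=W_i+O(\epsilon),\quad\langle u_{i+2}T_i\rangle=W_i+O(\epsilon).\label{match}
\end{equation}

By reflection it suffices to check the first relation. Terms with $r_i\ge2$ are bounded by $Y_i$, and terms with $n_{i+2}\ge1$ by $C\langle p_{i+1}^2\rangle^{1/2}$. In the remaining terms $n_{i-1}=n_{i+2}=0$, and there is one photon on bond $i$ or $i+1$. Denote the corresponding components of $\psi$ by $\psi^{l}_{m_im_{i+1}m_{i+2}}$ and $\psi^{r}_{m_im_{i+1}m_{i+2}}$, regarded as vectors in the other variables. These terms sum to $\sum_{m,m'}\langle\psi^r_{1mm'},\psi^l_{1mm'}\rangle$. By Eq.~(\ref{bind}), the vectors
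\[
\psi^l_{11m'},\quad\psi^r_{100},\quad\psi^r_{101}-\psi^r_{110},\quad\psi^l_{101}-\psi^l_{011}
\]
have norm $O(\epsilon^2)$. The sum is therefore $\langle\psi^r_{110},\psi^l_{011}\rangle+O(\epsilon^2)$, and this inner product is exactly $W_i$.

After inserting Eq.~(\ref{match}) in Eq.~(\ref{trial}), the coefficient of $W_i$ is
\begin{multline*}
\theta(w_i+w_{i+2})+(\sqrt{w_i}-\sqrt{w_{i+2}})^2\\
\le C(\theta+\xi^2)\min(w_i,w_{i+2}).
\end{multline*}
Consequently
\[
\big[\kappa-C(\theta+\xi^2)\big]\sum_jw_j\langle u_j\rangle\le C\epsilon\sum_jw_j .
\]
We fix $\theta$ and $\xi$ so that the bracket is at least $\kappa/2$, and conclude that $\langle u_{j_0}\rangle\le C\epsilon$.

Any other defect lies within distance two of a multiply occupied bond, of two adjacent lit bonds, or of a lit bond with zero or two atoms. Equations (\ref{block}) and (\ref{bind}) cover these cases. The part of $\langle I_j\rangle$ with $r_j\ge2$ is bounded by $Y_j$. The rest is bounded by the Cauchy-Schwarz inequality, since one of its two configurations has a defect. Thus
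\begin{equation}
\langle d_j\rangle\le C\epsilon,\qquad\langle I_j\rangle\le C\sqrt\epsilon.\label{rare}
\end{equation}
Using $\psi$ as a trial state for $H$, we find that if the coefficients of $H'$ and $H$ differ at only $r$ indices, then
\begin{equation}
E'\ge E_0-C\sqrt\epsilon\,r.\label{local}
\end{equation}

We can now derive the equation of state. Consider symmetric dimers and empty wells on a segment of $l$ wells. Each dimer costs $\delta+\kappa$, and $R_j$ moves it with amplitude $1/2$. Contracting every dimer to one site, as for other hard-rod chains \cite{Gomez,Alcaraz}, maps $n$ dimers to $n$ free fermions on $l-n$ sites. Their lowest kinetic energy is $-\sum_{k=1}^n\cos[\pi k/(l-n+1)]$. The minimum $\mathcal E_l$ of the total energy over $n$ therefore satisfies $\mathcal E_l/l\to f_0(\delta+\kappa)$, where
\[
f_0(z)=\min_{0\le v\le1/2}[zv+e_{\rm kin}(v)]\le0 .
\]
Since $\mathcal E_l$ is subadditive, $\mathcal E_l\ge lf_0$ for every $l$.

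The dimer ground state is a trial state for $H$, and gives $E_0\le\mathcal E_L$. For the converse, evaluate $H$ in its nonnegative ground state. By Eqs.~(\ref{block}), (\ref{bind}) and (\ref{rare}), we may drop the $\tau$, $\eta$ and $I$ terms and project each $R_j$ on symmetric dimers, with a total error $C\sqrt\epsilon L$. We also drop the $g$ term and the $\delta$ and $\kappa$ energy of defects and antisymmetric dimers, all of which are nonnegative. In what remains, defects and antisymmetric dimers are fixed walls between independent segments. The energy is thus at least $Lf_0$. For $\delta,\kappa>0$ we have shown that
\begin{equation}
f(\delta,\kappa,\eta)\equiv\lim_{L\to\infty}\frac{E_0}{L}=f_0(\delta+\kappa)+O(\sqrt\epsilon).\label{f}
\end{equation}

Joining two chains by an unlit bond shows that the energy of $H$ is subadditive, also at fixed atom numbers. By the usual argument \cite{Ruelle}, the limits $f$ and $e$ exist, $e$ is convex in $\rho$, and
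\begin{equation}
e(\delta,\rho,\eta)=\max_\kappa\,[f(\delta,\kappa,\eta)-\kappa\rho].\label{leg}
\end{equation}
The maximizers stay bounded as $\epsilon\to0$, because the empty and the full lattice give $f\le\min(\kappa,0)$. Particle-hole symmetry and $|\partial_\kappa f|\le1$ extend Eq.~(\ref{f}) to
\[
f\to f_0(\delta+|\kappa|)+\min(\kappa,0),
\]
locally uniformly for all real $\kappa$. For $\rho\le1/2$ we obtain $e\to\max_{\kappa\ge0}[f_0(\delta+\kappa)-\kappa\rho]$. By convex duality this is the minimum in Eq.~(\ref{B}). The limit is differentiable in $\delta$ and $e$ is concave in $\delta$, so the derivatives converge too. This proves (B).

Statement (B) alone would allow a small density of unpaired particles at finite $g$. To exclude them we follow defects in imaginary time. The use of winding defect lines and of H\"older's inequality is taken from Refs.~\cite{ALSSY,Grover}. Here Eq.~(\ref{local}) replaces their assumption of a large defect energy.

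Let $\delta,\kappa>0$ and let $\beta$ be a large integer. Expanding $Z={\rm Tr}\,e^{-\beta H}$ in the off-diagonal terms gives a probability measure on $\beta$-periodic histories, with expectation $\mathbb E$. Each jump is labeled by the term that caused it. Call the jumps caused by $I_j$, $\tau K_j$ and $\eta X_j$ \emph{marked}. Only these can change a $d_i$, and only for $|i-j|\le3$.

A \emph{cell} $(j,k)$ consists of well $j$ during the time interval $[k,k+1]$. It is \emph{active} if $d_j=1$ at some time in that interval, or if it contains a marked jump with index $j$. For a set $\Omega$ of cells, let $\Phi(\Omega)$ be the total time spent as defects in these cells plus the number of marked jumps in them. An active cell either is a defect for its whole duration or has a marked jump within three wells in the same interval. If $\Omega$ contains $n$ active cells, together with the three cells on either side of each, then $\Phi(\Omega)\ge n/7$.

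Let $\lambda=\ln(1+\theta)$, and let $\mathcal N_z$ count the pump jumps in cell $z$. For two distinct cells $z,z'$ put $G=y^{\mathcal N_z+\mathcal N_{z'}}$ with $y=\epsilon/\eta$, and put $G=1$ if $\eta=0$. Inserting $Ge^{\lambda\Phi(\Omega)}$ in the expansion replaces $H$, in the $k$th time interval, by an operator $H'_k$ of the form (\ref{Hp}). H\"older's inequality for traces gives
\[
\mathbb E\big[Ge^{\lambda\Phi(\Omega)}\big]=\frac{{\rm Tr}\prod_ke^{-H'_k}}{Z}
\le\prod_k\Big(\frac{{\rm Tr}\,e^{-\beta H_k'}}{Z}\Big)^{1/\beta}.
\]
An unmodified interval contributes $1$. By Eq.~(\ref{local}), an interval with $r\ge1$ modified cells contributes at most $\mathcal D^{1/\beta}e^{C\sqrt\epsilon r}$, where $\mathcal D$ is the dimension of the truncated space. For $\beta\ge\epsilon^{-1/2}\ln\mathcal D$ it follows that
\begin{equation}
\mathbb E\big[Ge^{\lambda\Phi(\Omega)}\big]\le e^{C\sqrt\epsilon(|\Omega|+2)}.\label{moment}
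\end{equation}

Call two cells adjacent if they differ by at most three wells and one time step. A \emph{path} is a sequence of distinct active cells, each adjacent to the next. Divide a path of $m\ell$ cells into $m$ blocks of $\ell$ cells. Around the first cell of each block draw the rectangle of half-widths $3\ell$ and $\ell$, which has at most $V=(6\ell+1)(2\ell+1)$ cells. It contains the block, the three cells on either side of each cell of the block, and the start of the next block. For a given starting cell there are therefore at most $V^m$ possible unions $\Omega$ of rectangles. The union belonging to the path has $|\Omega|\le mV$ and $\Phi(\Omega)\ge m\ell/7$.

Choose $\ell$ so that $Ve^{-\lambda\ell/7}\le e^{-2}$. Then fix $\epsilon=\epsilon_0$ so small that the constant in Eq.~(\ref{moment}) obeys $C\sqrt{\epsilon_0}\,V\le1$. Parameters satisfying Eq.~(\ref{regime}) with a smaller $\epsilon$ also satisfy it with $\epsilon_0$. For every $m\ge0$ we obtain
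\begin{equation}
\mathbb E\big[G\,{\bf 1}(\mbox{a path of $m\ell$ cells starts at }z)\big]\le2e^{-m}.\label{path}
\end{equation}

The local charges $q_j=d_j(m_j-n_j)$ add up to $Q=M-N$. At any jump, the wells whose $q_j$ changes all lie in one connected component of active cells. For a marked jump they are adjacent to its cell. For an atom hop caused by $gn_jK_j$ they are two neighboring defects, and a jump caused by $R_j$ changes no $q_i$. A defect present at an integer time makes both cells that meet there active. Hence the total charge of each component is constant in time, except that it changes by $\pm1$ at each of its pump jumps.

First let $\eta=0$. If $Q\ne0$, some component is charged at all times. It then contains a path of at least $\beta/2$ cells that starts in the first time interval. By Eq.~(\ref{path}), the thermal probability of $Q\neq0$ is at most $2Le^{-\lfloor\beta/2\ell\rfloor}$. Letting $\beta\to\infty$ shows that every ground state has $N=M$.

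This holds throughout any given square $\zeta\le\delta,\kappa\le\zeta'$ once $\epsilon$ is small. On that square $E_0$ therefore depends only on $\delta+\kappa$. The shift $(\delta,\kappa)\to(\delta-s,\kappa+s)$ adds $sQ$ to $H$ and leaves $E_0$ unchanged, so $H+sQ\ge E_0$. Taking $\zeta'$ large enough and choosing $s=\zeta-\kappa$ and $s=\delta-\zeta$ proves Eq.~(\ref{gap}).

Now let $0<\eta\le\epsilon_0/2$, so that $y\ge2$. By periodicity, a component containing one pump jump contains another. Thus either $\mathcal N_z\ne1$, or $z$ is joined by a path to another cell $z'$ with $\mathcal N_{z'}\ge1$. For $n\ge2$ we have $n\le2y^{n-2}$. A path from $z$ to $z'$ has at least $|z-z'|/3$ cells, where $|z-z'|$ is the larger of the spatial and the periodic time distance. Equation (\ref{path}) gives
\[
\mathbb E\,\mathcal N_z\le y^{-2}\Big[4+2\sum_{z'\ne z}e^{-\lfloor|z-z'|/3\ell\rfloor}\Big]\le C\eta^2 .
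\]
Since $\eta\,\partial_\eta\ln Z=\sum_z\mathbb E\,\mathcal N_z$, we may integrate over $\eta$, divide by $\beta$, and let $\beta$, $\Lambda$ and $L$ tend to infinity in that order. The result is
\begin{equation}
f(\delta,\kappa,\eta)\ge f(\delta,\kappa,0)-C\eta^2.\label{pump}
\end{equation}

It remains to fix the atomic filling. Inside the lobe, the limit of the function maximized in Eq.~(\ref{leg}) has the unique maximizer $\kappa=\delta_c(\rho)-\delta>0$. For small $\epsilon$ the true maximizers at $\eta=0$ therefore lie in the interior of a square on which $f(\delta,\kappa,0)=F(\delta+\kappa)$, with $F$ concave. Hence
\[
e(\delta,\rho,0)=\delta\rho+\max_z\,[F(z)-z\rho],
\]
which is exactly linear in $\delta$, with slope $\rho$.

Evaluating Eq.~(\ref{pump}) at such a maximizer gives
\[
e(\delta,\rho,0)-C\eta^2\le e(\delta,\rho,\eta)\le e(\delta,\rho,0).
\]
The upper bound holds because $X_j$ has zero mean at fixed $N$. The function $e$ is concave in $\delta$ and in $\eta$. Difference quotients, with a fixed step in $\delta$ on a slightly larger compact set and with step $\eta$ in the pump, now give Eq.~(\ref{C}). This completes the proof of (C).

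Both edges of the lobe are sharp as $\epsilon\to0$. For $\delta<0$ the energy is unbounded below, since each photon added to a bond with $K_j=1$ lowers it by $|\delta|$. For $\delta>\delta_c(\rho)$, statement (B) gives $\nu<\rho$. At $\eta=0$ and any fixed small $\epsilon$, the plateau therefore ends at a point where $e$ is not analytic, and this point tends to $\delta_c(\rho)$. With units restored, the lobe is $0<\delta<t\,\delta_c(\rho)$. At filling $1/5$, for example, its width is about $0.66\,t$.

The phase could be identified from three properties of the light. These are a photon number pinned to the atom number as the detuning is swept, a coherent amplitude at most linear in the pump, and a second-order coherence $g^{(2)}(0)=O(\epsilon)$. The regime $\tau\ll t\ll g$ is demanding, since one photon must dominate the atomic tunneling. We have not evaluated the threshold for $\epsilon$, and our results concern ground states of the lossless model. Beyond the lobe we have established the limiting equation of state, which is that of a hard-rod liquid. We have not proved superfluid correlations there.

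In summary, photons coupled only dispersively to lattice atoms can blockade one another and form an incompressible phase with one photon per atom. The repulsion arises because a single photon can move together with its atom while a pair of photons cannot do so at the same order. The resulting Mott lobe exists at finite coupling in the thermodynamic limit, responds only linearly to a weak pump, and has the asymptotically exact boundary given by Eq.~(\ref{dc}).

\begin{thebibliography}{99}
\bibitem{Greentree} A. D. Greentree, C. Tahan, J. H. Cole, and L. C. L. Hollenberg, Nat. Phys. {\bf 2}, 856 (2006).
\bibitem{Hartmann} M. J. Hartmann, F. G. S. L. Brand\~ao, and M. B. Plenio, Nat. Phys. {\bf 2}, 849 (2006).
\bibitem{Angelakis} D. G. Angelakis, M. F. Santos, and S. Bose, Phys. Rev. A {\bf 76}, 031805(R) (2007).
\bibitem{Koch} J. Koch and K. Le Hur, Phys. Rev. A {\bf 80}, 023811 (2009).
\bibitem{Schmidt} S. Schmidt and G. Blatter, Phys. Rev. Lett. {\bf 103}, 086403 (2009).
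\bibitem{Ma} R. Ma {\it et al.}, Nature {\bf 566}, 51 (2019).
\bibitem{Maschler} C. Maschler and H. Ritsch, Phys. Rev. Lett. {\bf 95}, 260401 (2005).
\bibitem{Rabl} P. Rabl, Phys. Rev. Lett. {\bf 107}, 063601 (2011).
\bibitem{BM} A. B. Bhattacherjee and ManMohan, {\it Quantum phases of light coupled to a periodic Bose-Einstein condensate in a cavity}, arXiv preprint (October 2008).
\bibitem{Gonzalez} D. Gonz\'alez-Cuadra, P. R. Grzybowski, A. Dauphin, and M. Lewenstein, Phys. Rev. Lett. {\bf 121}, 090402 (2018).
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{FFU} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math. Phys. {\bf 266}, 777 (2006).
\bibitem{Grover} T. Grover, {\it Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs}, arXiv:2612.19847.
\bibitem{Kuklov} A. Kuklov, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. {\bf 92}, 050402 (2004).
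\bibitem{CKW} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A {\bf 61}, 052306 (2000).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 2} (Springer, Berlin, 1997).
\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A {\bf 16}, 1782 (1977).
\bibitem{Gomez} G. G\'omez-Santos, Phys. Rev. Lett. {\bf 70}, 3780 (1993).
\bibitem{Alcaraz} F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042.
\bibitem{Ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\end{thebibliography}

\end{document}
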